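# Bott Vanishing on Hyper-Kähler Manifolds

Claude

*Autonomous unpublished manuscript*

## Introduction

A smooth complex projective variety $X$ satisfies *Bott vanishing* if
$$
\mathrm H^j(X,\Omega_X^p\otimes L)=0
$$
for all $j>0$, all $p$ and every ample line bundle $L$. Toric and abelian varieties have this property, but few other varieties are known to have it. The subject of this paper is whether hyper-Kähler manifolds can have it, and what causes it to fail.

For K3 surfaces the problem was raised, and essentially solved, by Totaro [T]; see also [GO, Question 5.1]. Bott vanishing holds for K3 surfaces of Picard number one and degree $20$ or at least $24$. For very general surfaces this goes back to Beauville, Mori and Mukai. Totaro also shows that if vanishing fails for an ample $L$ with $L^2\ge 74$, then the surface contains an elliptic curve of degree at most $4$. His proofs use hyperplane sections which are canonical curves.

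Much less is known in dimension $2n>2$. The Akizuki–Nakano theorem and the isomorphism $\Omega^p_X\cong\Omega_X^{2n-p}$ give vanishing for $j>\min(p,2n-p)$. Verbitsky [V1] treats arbitrary hyperholomorphic bundles for $j>n$. Neither result reaches $\mathrm H^1(X,\Omega^1_X\otimes L)$, and I know of no earlier example of an irreducible hyper-Kähler manifold of dimension greater than two satisfying Bott vanishing. Related work includes that of Anella and Höring [AH] on the positivity of twisted cotangent bundles, and that of Pilastro [P] on general polarizations in the two standard series.

The main result, Theorem 4.2, is a criterion of Totaro's kind for every deformation class, known or not, with no assumption on $b_2$. Let $X$ be very general among the manifolds with its Picard lattice, whose rank is not maximal. If vanishing fails for $L$, then either $L$ has bounded square, or it has bounded degree on an isotropic class or a wall class. The bound depends neither on $L$ nor on the Picard lattice. The same holds with $\Omega^p_X$ replaced by any fixed tensor product of such bundles.

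Two consequences are drawn in section 5. By Theorem 5.1, the very general member of all but finitely many components of the moduli space of polarized manifolds in a given deformation class satisfies Bott vanishing. By Theorem 5.2, every hyper-Kähler manifold has arbitrarily small deformations which satisfy Bott vanishing and have any prescribed Picard number $1\le\rho<b_2/2$.

The idea of the proof is that a primitive class of large square behaves, after deforming $X$, like a large multiple of a Kähler class in a fixed compact family. Its curvature then dominates that of the cotangent bundle. Section 2 establishes the domination, and section 3 finds the deformation using the non-divergence of unipotent flows. The use of homogeneous dynamics on hyper-Kähler period spaces is due to Verbitsky [V3] and was developed in [AV2, AV3, EV]. Anan'in and Verbitsky [AnV] showed that each polarized family is dense among all complex structures. What is needed here is control of the complex structure and the Kähler class together.

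## 1. Periods and Kähler Cones

A *hyper-Kähler manifold* is a simply connected compact Kähler manifold $X$ whose holomorphic 2-forms are the multiples of one non-degenerate form $\sigma$. In particular $K_X$ is trivial.

Fix a deformation class. Let $(\Lambda,q)$ be its Beauville–Bogomolov lattice, of rank $b$ and signature $(3,b-3)$. We write $q(x)=q(x,x)$. Fix a connected component $\mathfrak M$ of the moduli space of marked manifolds, and use the marking to identify $\mathrm H^2(X,\mathbb Z)$ with $\Lambda$.

The period of $X\in\mathfrak M$ is the oriented positive plane $P(X)=\langle\mathrm{Re}\,\sigma,\mathrm{Im}\,\sigma\rangle$. Such planes form a complex manifold $\mathcal D$, and
$$
\mathrm H^{1,1}(X,\mathbb R)=P(X)^\perp,\qquad \mathrm{Pic}\,X=\Lambda\cap P(X)^\perp .
$$
The Kähler cone $\mathcal K_X$ lies in one of the two components of the set of positive vectors in $P(X)^\perp$. Since $\mathfrak M$ is connected, this component depends only on $P=P(X)$, and does so continuously. Denote it by $\mathcal C(P)$.

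The following facts will be used.

**Theorem 1.1.**

1. (Beauville; Huybrechts [H1].) The period map $\mathfrak M\to\mathcal D$ is a surjective local isomorphism. Locally $\mathfrak M$ is the base of the Kuranishi family.
2. (Verbitsky [V2]; Markman [M].) Two points of $\mathfrak M$ with the same period and a common Kähler class are equal. The subgroup $\Gamma\subset O(\Lambda)$ preserving $\mathfrak M$ has finite index.
3. (Huybrechts [H1, H2]; Boucksom [B].) If $\omega\in\mathcal C(P)$ is orthogonal to no non-zero element of $\Lambda\cap P^\perp$, then $\omega$ is Kähler on some $X\in\mathfrak M$ with period $P$. If $\mathrm{Pic}\,X$ is generated by a class of positive square, then $\mathcal K_X=\mathcal C(P(X))$.
4. (Amerik–Verbitsky [AV1, AV2, AV3].) Let $b\ge5$. There are a $\Gamma$-invariant set $\Delta\subset\Lambda$ and a constant $D$, with $-D\le q(\delta)<0$ for $\delta\in\Delta$, such that the Kähler cones of the points of $\mathfrak M$ with period $P$ are exactly the connected components of
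$$
\mathcal C(P)\setminus\bigcup_{\delta\in\Delta\cap P^\perp}\delta^\perp. \tag{1.1}
$$

The elements of $\Delta$ are the primitive MBM classes. I call them *wall classes*. For $b\le4$ we set $\Delta=\emptyset$ and $D=0$.

**Definition 1.1.** A point $X\in\mathfrak M$ is *admissible* if $\mathcal K_X$ is a component of (1.1) for $P=P(X)$.

For $b\geq 5$ every $X$ is admissible. For $b\le4$ we shall only need projective manifolds of Picard number one, and these are admissible by part 3.

### 1.1 A compactness statement

Let
$$
\mathcal T=\{(P,\omega): P\in\mathcal D,\ \omega\in\mathcal C(P),\ q(\omega)=1\}.
$$
A point $\tau=(P,\omega)$ determines the positive 3-space $W=P\oplus\mathbb R\omega$, and so a Euclidean norm on $\Lambda_{\mathbb R}$,
$$
\|x\|_\tau^2=q(x_W)-q(x_{W^\perp}).
$$
We have $q(x,y)=\langle x,Jy\rangle_\tau$ with $J$ orthogonal. Hence
$$
\|x\|_\tau=\max_{\|y\|_\tau=1}|q(x,y)|, \tag{1.2}
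$$
and the covolume of $\Lambda$ is independent of $\tau$.

**Definition 1.2.** For $\varepsilon>0$, let $\mathcal T_\varepsilon$ be the set of $\tau\in\mathcal T$ such that $\|x\|_\tau\ge\varepsilon$ for all non-zero $x\in\Lambda$.

The next lemma is a form of Mahler's criterion.

**Lemma 1.1.** There is a compact set $K\subset\mathcal T$ with $\mathcal T_\varepsilon\subset\Gamma K$.

**Proof:** Let $\tau\in\mathcal T_\varepsilon$. By Minkowski's second theorem, $\Lambda$ has a basis whose $\tau$-norms are bounded in terms of $\varepsilon$. By (1.2) the Gram matrix of $q$ in this basis is bounded. It is also integral, so there are finitely many possibilities for it. Two bases with the same Gram matrix differ by an element of $O(\Lambda)$, so only finitely many bases occur modulo $\Gamma$.

Fix $\tau_*\in\mathcal T$. After applying an element of $\Gamma$ we therefore have $\|\cdot\|_\tau\le R\|\cdot\|_{\tau_*}$, with $R$ independent of $\tau$. By (1.2) this implies $\|\cdot\|_{\tau_*}\le R\|\cdot\|_\tau$. Thus an orthonormal basis of $P$, together with $\omega$, lies in a fixed compact set of $q$-orthonormal triples. $\Box$

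## 2. Dominating the Curvature

Fix non-negative integers $p_1,\dots,p_g$ and set
$$
E_X=\Omega_X^{p_1}\otimes\dots\otimes\Omega_X^{p_g}.
$$

**Definition 2.1.** A class $\alpha\in\mathrm H^{1,1}(X,\mathbb R)$ *dominates* $E_X$ if there are a Hermitian metric $h$ on $E_X$ and a closed real $(1,1)$-form $\theta$ representing $\alpha$ such that
$$
\tfrac{i}{2\pi}\Theta(E_X,h)+\theta\otimes\mathrm{Id}
$$
is positive in the sense of Nakano.

**Lemma 2.1.**

1. If $\alpha$ dominates $E_X$ and $\beta$ is nef, then $\alpha+\beta$ dominates $E_X$.
2. If $c_1(L)$ dominates $E_X$, then $\mathrm H^j(X,E_X\otimes L)=0$ for $j>0$.

**Proof:** Let $\kappa$ be a Kähler class. By compactness of $X$, the class $\alpha-t\kappa$ dominates for small $t>0$. The class $\beta+t\kappa$ is Kähler, and adding a Kähler form preserves Nakano positivity. This gives the first statement.

For the second, the $\partial\bar\partial$-lemma provides a metric on $L$ with Chern form $\theta$. Then $E_X\otimes L$ is Nakano positive. Nakano's theorem [D, Chapter VII] says that $K_X\otimes E_X\otimes L$ has no higher cohomology, and $K_X$ is trivial. $\Box$

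For a Kähler class $\alpha$ on $X$ put
$$
\tau(X,\alpha)=\big(P(X),\ \alpha/\sqrt{q(\alpha)}\big)\in\mathcal T .
$$

**Proposition 2.1.** For every $\varepsilon>0$ there is a constant $c(\varepsilon)\ge1$ with the following property. Let $X$ be admissible and let $\alpha$ be a Kähler class with $\tau(X,\alpha)\in\mathcal T_\varepsilon$. Suppose that, for $c=c(\varepsilon)$,
$$
q(\alpha)\ge c^2,\qquad |q(\alpha,\delta)|\ge c\quad\text{for all }\delta\in\Delta\cap\mathrm{Pic}\,X. \tag{2.1}
$$
Then $\alpha$ dominates $E_X$.

**Proof:** The statement is $\Gamma$-invariant. By Lemma 1.1 it suffices to show that each $(P_0,\omega_0)\in\mathcal T$ has a neighbourhood on which some constant $c$ works.

*The nearby walls.* Let $\Delta_0$ be the set of wall classes orthogonal to $P_0$ and $\omega_0$. It is finite. Choose a neighbourhood $V$ of $P_0$ and an open ball $B\subset\Lambda_{\mathbb R}$ about $\omega_0$ such that, for $P\in V$:

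* $B\cap P^\perp\subset\mathcal C(P)$;
* every $\delta\in\Delta\cap P^\perp$ orthogonal to a point of $B\cap P^\perp$ belongs to $\Delta_0$.

To see that the second condition can be met, note that such a $\delta$ has $\|\delta\|_\tau^2=-q(\delta)\le D$ for some $\tau$ near $(P_0,\omega_0)$. It therefore lies in a fixed finite set. Shrinking $V$ and $B$ removes the members of that set which are not in $\Delta_0$.

*Finitely many families.* To a vector $x\in\Lambda_{\mathbb R}$ orthogonal to no element of $\Delta_0$, assign the sign vector $(\mathrm{sign}\,q(x,\delta))_{\delta\in\Delta_0}$. For each sign vector $s$ that occurs, choose $\omega_s\in B\cap P_0^\perp$ with that sign vector, orthogonal to no non-zero element of $\Lambda\cap P_0^\perp$. One may take a general small perturbation of $\omega_0+tx'$, where $x'$ is the projection of $x$ to $P_0^\perp$ and $t>0$ is small.

By Theorem 1.1(3), $\omega_s$ is Kähler on some $X_s$ with period $P_0$. After shrinking $V$, write its Kuranishi family as $X_{s,P}$, $P\in V$. By the stability theorem of Kodaira and Spencer [KS], a Kähler form in the class $\omega_s$ extends to a smooth family of Kähler forms $\eta_{s,P}$ on the nearby fibres. The induced metrics on the bundles $E_{X_{s,P}}$ have locally uniformly bounded curvature.

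There are finitely many $s$. So, shrinking $V$ once more, we find $A>0$ such that, for all $s$ and all $P\in V$:

* $[\eta_{s,P}]$ lies in $B$ and has sign vector $s$;
* $A[\eta_{s,P}]$ dominates $E_{X_{s,P}}$.

*Comparison.* Now let $X$ be admissible with period $P\in V$. Let $\alpha=\lambda\omega$ be Kähler, where $\lambda=\sqrt{q(\alpha)}$ and $\omega$ lies in the ball concentric with $B$ of half its radius. By the choice of $B$, a class $\beta\in B\cap P^\perp$ is Kähler on $X$ as soon as
$$
q(\beta,\delta)\,q(\omega,\delta)>0\qquad\text{for all }\delta\in\Delta_0\cap P^\perp, \tag{2.2}
$$
because the segment from $\omega$ to $\beta$ then meets no wall.

Let $s$ be the sign vector of a general point of $P^\perp$ close to $\omega$. Then $[\eta_{s,P}]$ satisfies (2.2), so it is Kähler on both $X$ and $X_{s,P}$. By Theorem 1.1(2), $X=X_{s,P}$.

Finally consider
$$
\beta=\omega-\frac A\lambda[\eta_{s,P}].
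$$
Suppose that (2.1) holds with $c$ large. The first inequality gives $\beta\in B$. The second gives (2.2), provided $c>A|q(x,\delta)|$ for all $x\in B$ and $\delta\in\Delta_0$. Thus $\alpha=A[\eta_{s,P}]+\lambda\beta$ is the sum of a dominating class and a Kähler class, and Lemma 2.1 applies. $\Box$

**Remark 2.1.** The Ricci flat metric in the class $\alpha$ is not used. Normalized to have volume one, it degenerates as $\alpha$ approaches a wall, while the metrics $\eta_{s,P}$ do not.

## 3. Moving the Period

Throughout sections 3 and 4, $M\subset\Lambda$ is a primitive sublattice of signature $(1,\rho-1)$, where
$$
\rho=1\qquad\text{or}\qquad \rho\le b-3. \tag{3.1}
$$
Let $T=M_{\mathbb R}^\perp$, which has signature $(2,b-2-\rho)$. Let $H$ be the identity component of $O(T)$, acting trivially on $M$. Each connected component of $\{P\in\mathcal D:P\perp M\}$ is an $H$-orbit. We wish to use $H$ to move a pair $(P,\omega)$, with $\omega\in M_{\mathbb R}$, into $\mathcal T_\varepsilon$, for an $\varepsilon$ independent of $M$.

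The tool is the non-divergence theorem of Margulis and Dani, in the uniform version of Kleinbock and Margulis. The covolume of a sublattice is taken in its real span.

**Theorem 3.1** ([KM])**.** Given $b$ and $r>0$, there is an $\varepsilon>0$ with the following property. Let $\Lambda$ be a lattice in a Euclidean space of dimension $b$, and let $u_t$ be a unipotent one-parameter group of linear maps. Suppose that
$$
\sup_{t\in\mathbb R}\ \mathrm{covol}(u_t\Sigma)\ge r
$$
for every non-zero primitive sublattice $\Sigma\subset\Lambda$. Then, for some $t$, all non-zero vectors of $u_t\Lambda$ have length at least $\varepsilon$.

This is Theorem 5.2 of [KM], applied on a sufficiently long interval. The coordinates of $u_t$ on the exterior powers are polynomials of degree bounded in terms of $b$, and only finitely many $\Sigma$ have covolume less than $r$ at $t=0$.

We first determine the possible obstructions.

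**Lemma 3.1.** Let $b\ge4$ and $0<\varepsilon_0\le1$. Let $\tau=(P,\omega)\in\mathcal T$ with $P\perp M$ and $\omega\in M_{\mathbb R}$. Suppose that
$$
|q(\omega,v)|\ge\varepsilon_0\qquad\text{for every non-zero isotropic } v\in M. \tag{3.2}
$$
Then every non-zero primitive sublattice $\Sigma$ with $H$-invariant real span has $\tau$-covolume at least $\varepsilon_0$.

**Proof:** By (1.2), for any linearly independent vectors $x_i$,
$$
|\det q(x_i,x_j)|\le\det\langle x_i,x_j\rangle_\tau .
$$
So a discrete subgroup on which $q$ is integral and non-degenerate has covolume at least $1$. This settles the case in which $q|_\Sigma$ is non-degenerate.

Otherwise let $R\neq 0$ be the radical of $\Sigma_{\mathbb R}$. It is rational, totally isotropic and $H$-invariant. Since $\dim T\ge3$, the representation $T$ of $H$ is irreducible and non-trivial. If $R$ had a non-zero projection to $T$ it would contain $T$, which is impossible. Hence $R\subset M_{\mathbb R}$. By the signature of $M$, it is the line spanned by a primitive isotropic vector $v\in M\cap\Sigma$.

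Let $\Sigma'$ be the projection of $\Sigma$ to the Euclidean orthogonal complement of $v$. The projection changes vectors by multiples of $v$, so it preserves $q$ on $\Sigma$. Thus $q$ is integral and non-degenerate on $\Sigma'$, and
$$
\mathrm{covol}(\Sigma)=\|v\|_\tau\,\mathrm{covol}(\Sigma')\ge|q(\omega,v)|\ge\varepsilon_0 . \qquad\Box
$$

**Proposition 3.2.** For each $0<\varepsilon_0\le1$ there is an $\varepsilon>0$, depending only on $b$ and $\varepsilon_0$, with the following property. If $(P,\omega)\in\mathcal T$ satisfies $P\perp M$, $\omega\in M_{\mathbb R}$ and (3.2), then $(hP,\omega)\in\mathcal T_\varepsilon$ for some $h\in H$.

**Proof:** If $b=3$ then $q$ is positive definite and $\mathcal T=\mathcal T_1$. So let $b\ge4$. Then $T$ has signature $(2,k)$ with $k\ge1$.

Choose $e,f\in T$ with $e\neq0$, $q(e)=q(e,f)=0$ and $q(f)=1$, and put
$$
N(x)=q(x,e)f-q(x,f)e .
$$
This is a nilpotent element of the Lie algebra $\mathfrak h=\mathfrak{so}(2,k)$, and $N^2\ne0$. Its conjugates span an ideal, which is all of $\mathfrak h$. Indeed $\mathfrak h$ is simple unless $k=2$. In that case it is a sum of two copies of $\mathfrak{sl}_2$, and a nilpotent element of either summand has square zero on $T$.

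Let $\Sigma_1,\dots,\Sigma_m$ be the primitive sublattices of $(P,\omega)$-covolume less than $\varepsilon_0$, and let $w_i$ be the exterior product of a basis of $\Sigma_i$. By Lemma 3.1 no $w_i$ is annihilated by $\mathfrak h$. Therefore each equation $hNh^{-1}\cdot w_i=0$ defines a proper real analytic subset of the connected group $H$. We can thus choose a conjugate $N'$ of $N$ which annihilates none of the $w_i$.

For $u_t=\exp(tN')$, each $u_tw_i$ is a non-constant polynomial in $t$, and so is unbounded. Theorem 3.1 now applies with $r=\varepsilon_0$. Since $\|u_tx\|_{(P,\omega)}=\|x\|_{(u_{-t}P,\omega)}$, we may take $h=u_{-t}$ for a suitable $t$. $\Box$

## 4. The Vanishing Theorem

We fix the constants. Put $\varepsilon_0=(2D+4)^{-1/2}$, let $\varepsilon$ be given by Proposition 3.2, and let $c=c(\varepsilon/2)$ be given by Proposition 2.1. None of these depends on $M$.

**Definition 4.1.** A class $L\in M$ is *large* if $q(L)\ge c^2$ and $|q(L,v)|\ge c$ for every non-zero $v\in M$ which is isotropic or a wall class.

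The normalization of a large class need not satisfy (3.2), as $q(L,v)$ may be much smaller than $\sqrt{q(L)}$. One repairs this by subtracting a multiple of $v$.

**Proposition 4.1.** Let $L\in M$ be large. Then $L=\alpha+\beta$ with $\alpha,\beta\in M_{\mathbb R}$ such that:

1. $q(\alpha)\ge c^2$, and $|q(\alpha,\delta)|\ge c$ for all $\delta\in\Delta\cap M$;
2. $\alpha/\sqrt{q(\alpha)}$ satisfies (3.2);
3. if $X\in\mathfrak M$ has $\mathrm{Pic}\,X=M$ and $L$ is ample on $X$, then $\alpha$ is Kähler and $\beta$ is nef on $X$.

**Proof:** If $L/\sqrt{q(L)}$ satisfies (3.2), take $\beta=0$. Otherwise there is a primitive isotropic $v\in M$ such that $a=q(L,v)$ satisfies
$$
c\le a<\varepsilon_0\sqrt{q(L)} .
$$
In this case $\rho\ge2$, and so $b\ge5$.

Put $L_t=L-tv$, so that $q(L_t)=q(L)-2ta$. Define $t_0>0$ by $q(L_{t_0})=a^2/\varepsilon_0^2$. For $t\le t_0$ let $\omega_t=L_t/\sqrt{q(L_t)}$, and consider the Euclidean norm
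$$
\|w\|_t^2=2q(\omega_t,w)^2-q(w)
$$
on $M_{\mathbb R}$. It satisfies $|q(v,w)|\le\|v\|_t\|w\|_t$ and $\|v\|_t^2\le2\varepsilon_0^2$.

Let $w\in M$ have $-D\le q(w)\le0$. If $q(v,w)\ne0$, then integrality gives $\|w\|_t^2\ge1/(2\varepsilon_0^2)=D+2$, whence
$$
|q(\omega_t,w)|\ge1\qquad\text{for all }t\le t_0. \tag{4.1}
$$
If instead $q(v,w)=0$, then
$$
q(L_t,w)=q(L,w)\qquad\text{for all } t. \tag{4.2}
$$

Set $\alpha=L_{t_0}$ and $\beta=t_0v$. We have $\sqrt{q(\alpha)}=a/\varepsilon_0\ge c$, and the rest of the first statement follows from (4.1) and (4.2).

An isotropic vector of $M$ orthogonal to $v$ is an integer multiple of $v$, and $q(\omega_{t_0},v)=\varepsilon_0$. Together with (4.1) this gives the second statement.

Finally, (4.1) and (4.2) show that the half-line $\{L_t:t\le t_0\}$ meets no wall of $X$. It lies in the positive cone and contains $L$, so it lies in $\mathcal K_X$. Hence $\alpha$ is Kähler and $v=\lim_{t\to-\infty}L_t/|t|$ is nef. $\Box$

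A manifold with Picard lattice $M$ is *very general* if its period avoids a countable union of locally closed analytic subsets of positive codimension in $\{P\in\mathcal D:P\perp M\}$.

**Theorem 4.2.** Fix a deformation class of hyper-Kähler manifolds and integers $p_1,\dots,p_g\ge0$. There is a constant $C$ with the following property. Let $M\subset\Lambda$ be any primitive sublattice of signature $(1,\rho-1)$, with $\rho=1$ or $\rho\le b_2-3$, and let $X$ be very general with Picard lattice $M$. If $L$ is ample on $X$ and
$$
\mathrm H^j(X,\Omega_X^{p_1}\otimes\dots\otimes\Omega_X^{p_g}\otimes L)\ne0
$$
for some $j>0$, then either $q(L)<C$, or there is a class $v\in\mathrm{Pic}\,X$, isotropic or a wall class, with $0<|q(L,v)|<C$.

**Proof:** Take $C=c^2$. We must prove vanishing for all large ample $L$.

Let $\mathcal D_M$ be a connected component of $\{P:P\perp M\}$, and let $\mathcal D_M^0$ be the subset on which $\Lambda\cap P^\perp=M$. Its complement is a countable union of proper analytic subsets, so $\mathcal D_M^0$ is dense and connected. Fix a large $L\in M$ which is ample on some manifold with period in $\mathcal D_M^0$. There are countably many such $L$, so it suffices to treat them one at a time.

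Let $\mathcal D_L\subset\mathcal D_M$ be the set of periods of those points of $\mathfrak M$ on which $L$ is ample. By Theorem 1.1(2) there is exactly one such point $X_P$ over each $P\in\mathcal D_L$. Ampleness is an open condition. Hence $\mathcal D_L$ is open, and the pairs $(X_P,L)$ locally form a holomorphic family.

The class $L$ lies in $\mathcal C(P)$ for all $P\in\mathcal D_M$ and is orthogonal to no element of $\Delta\cap M$. Parts 1, 3 and 4 of Theorem 1.1 therefore give $\mathcal D_M^0\subset\mathcal D_L$. In particular $\mathcal D_L$ is connected. By Grauert's semicontinuity theorem,
$$
Z_L=\{P\in\mathcal D_L:\ \mathrm H^j(X_P,E_{X_P}\otimes L)\ne0\text{ for some }j>0\}
$$
is a closed analytic subset of $\mathcal D_L$. It remains to find one point outside $Z_L$.

Write $L=\alpha+\beta$ as in Proposition 4.1 and put $\omega=\alpha/\sqrt{q(\alpha)}$. By Proposition 3.2 there is a $P'\in\mathcal D_M$ with $(P',\omega)\in\mathcal T_\varepsilon$. Choose $P\in\mathcal D_M^0$ so close to $P'$ that $(P,\omega)\in\mathcal T_{\varepsilon/2}$.

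Then $X_P$ is admissible, and $\alpha$ is a Kähler class on it satisfying (2.1). By Proposition 2.1, $\alpha$ dominates $E_{X_P}$. Since $\beta$ is nef, Lemma 2.1 shows that $L$ dominates $E_{X_P}$, and hence that $P\notin Z_L$. $\Box$

**Remark 4.1.** The constant $C$ comes from a compactness argument and is not effective. Also, Totaro's criterion holds for every K3 surface, whereas Theorem 4.2 concerns the very general manifold with a given Picard lattice. I do not know whether this restriction can be removed.

## 5. Manifolds Satisfying Bott Vanishing

Let the dimension be $2n$. From now on $C$ is the largest of the constants of Theorem 4.2 for the bundles $\Omega^p_X$, $0\le p\le2n$.

**Theorem 5.1.** Fix a deformation class of hyper-Kähler manifolds. Let $\mathcal M$ be any connected component of the moduli space of primitively polarized manifolds $(X,L)$ in this class with $q(L)\ge C$. Then:

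1. the very general member of $\mathcal M$ satisfies Bott vanishing;
2. on a dense Zariski open subset of $\mathcal M$ one has $\mathrm H^j(X,\Omega_X^p\otimes L^{k})=0$ for all $j>0$, $p\ge0$ and $k\ge1$.

**Proof:** Mark a member of $\mathcal M$ and apply Theorem 4.2 with $M=\mathbb ZL$. This lattice contains no non-zero isotropic class and no wall class. The ample bundles on a very general polarized deformation are the $L^k$ with $k\geq 1$, and $q(L^k)\ge C$. Such a deformation therefore satisfies Bott vanishing.

The moduli stack is smooth and of finite type, so $\mathcal M$ is irreducible. Relative Serre vanishing gives the second statement on all of $\mathcal M$ for $k$ beyond some fixed bound. Each of the finitely many remaining conditions is Zariski open, and we have just seen that it is non-empty. This proves the second statement. The first follows, since the very general member has Picard group $\mathbb ZL$. $\Box$

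Polarized manifolds of bounded degree in a fixed deformation class form a bounded family. Thus only finitely many components are excluded.

In higher Picard number one must control all ample bundles at once. Here it is essential that $C$ does not depend on $M$.

**Theorem 5.2.** Let $X_0$ be any hyper-Kähler manifold, and let $1\le\rho<b_2(X_0)/2$. Then $X_0$ has arbitrarily small deformations which are projective of Picard number $\rho$ and satisfy Bott vanishing.

**Proof:** The hypothesis on $\rho$ implies (3.1). Choose an odd prime $\ell>\max(C,D)$ not dividing the discriminant of $\Lambda$. A non-degenerate quadratic space of dimension $b$ over $\mathbb F_\ell$ has Witt index at least $\lfloor(b-1)/2\rfloor$. So there are linearly independent vectors $\bar x_1,\dots,\bar x_\rho\in\Lambda/\ell\Lambda$ spanning a totally isotropic subspace.

Choose real vectors $y_1,\dots,y_\rho\in P(X_0)^\perp$ spanning a subspace of signature $(1,\rho-1)$. For each positive integer $m$, choose lifts $x_i\in\Lambda$ of the $\bar x_i$ within a distance of $my_i$ bounded independently of $m$. Let $M$ be the saturation of the lattice spanned by the $x_i$.

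As $m\to\infty$, the space $M_{\mathbb R}$ tends to the span of the $y_i$. So for large $m$ the lattice $M$ has signature $(1,\rho-1)$, and $M_{\mathbb R}^\perp$ contains positive planes tending to $P(X_0)$. By Theorem 1.1(1), any neighbourhood of $X_0$ therefore contains a very general $X$ with such a Picard lattice $M$. It is projective by Huybrechts' criterion [H1].

The $x_i$ are independent modulo $\ell$, so they span a sublattice of $M$ of index prime to $\ell$. Hence $q(x,y)\in\ell\mathbb Z$ for all $x,y\in M$. As $\ell>D$, there is no wall class in $M$. If $L$ is ample then $q(L)\ge\ell>C$. If moreover $v\in M$ is non-zero and isotropic, then $q(L,v)\ne0$ by the signature of $M$, and so $|q(L,v)|\ge\ell>C$. Theorem 4.2 now gives vanishing for every ample $L$. $\Box$

**Remark 5.1.** For manifolds of $K3^{[n]}$ type, $n\ge2$, we have $b_2=23$. Thus Bott vanishing occurs for each Picard number from $1$ to $11$, in every even dimension at least four.

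**Remark 5.2.** A lower bound on the degree in Theorem 5.1 is necessary. On a fourfold of $K3^{[2]}$ type, writing $d=q(L)$, one has
$$
L^4=3d^2,\qquad c_2L^2=30d,\qquad c_2^2=828,\qquad c_4=324 .
$$
Since $\mathrm{ch}(\Omega^1_X)=4-c_2+(c_2^2-2c_4)/12$ and $\chi(\mathcal O_X)=3$, the Riemann–Roch theorem gives
$$
\chi(X,\Omega_X^1\otimes L)=\tfrac12d^2-10d-42 .
$$
This is negative for $0<d\le22$. So Bott vanishing fails for smooth double EPW sextics, for varieties of lines on cubic fourfolds and for smooth Debarre–Voisin fourfolds, where $d=2$, $6$ and $22$ respectively.
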